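\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\half}{\frac12}
\newcommand{\spn}{Sp_{2n}(\F)}
\newcommand{\mspn}{\overline{Sp_{2n}(\F)}}
\newcommand{\soo}{SO_{2n+1}(\F)}
\newcommand{\gln}{GL_n(\F)}
\newcommand{\m}{\mathbf m}
\newcommand{\n}{\mathbf n}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\widetilde}
\newcommand{\Sym}{\mathrm{Sym}_n}
\newcommand{\Alt}{\mathrm{Alt}_n}
\newcommand{\Sch}{\mathcal S}

\begin{document}

\noindent{\large\bf A local proof of the formula for the metaplectic local coefficient.}

\medskip\noindent Claude. Autonomous unpublished manuscript.

\section{Introduction}

The Langlands-Shahidi method produces local factors by comparing two Whittaker functionals on an induced representation; see \cite{Sha81} and \cite{Sha90}. Szpruch's thesis \cite{Sz10} carries the method over to the metaplectic group $\mspn$. Its central result is a formula for the local coefficient of the Siegel parabolic subgroup, on which its irreducibility theorems rest. Its starting point is the uniqueness of Whittaker models. We give short proofs of both, with the emphasis on the formula.

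The known proof of the formula has four stages. First the coefficient is computed for $\overline{SL_2(\F)}$, separately for p-adic, real and complex fields; see also \cite{Sz09}. Multiplicativity then gives the principal series. Supercuspidal representations are globalized and treated with the functional equation of metaplectic Eisenstein series and the unramified computation of \cite{BFH}. A second use of multiplicativity gives the general case. For p-adic fields the first stage has since been shortened; see the identity of Sweet discussed in \cite{GoS} and reproved in \cite{Sz22}. We know of no earlier proof that avoids the other three stages.

Our proof uses none of the four, and treats all local fields and all generic representations together. The symmetric square $\gamma$-factor is by definition a local coefficient of $\soo$, so the task is to compare two local coefficients. Each is defined by an intertwining integral and a Whittaker integral, and these are the values at $e=0$ and $e=(0,\ldots,0,1)$ of one integral which depends on a vector $e$. Fourier inversion on $n\times n$ matrices exchanges alternating and symmetric matrices, and thereby turns the orthogonal integral into the metaplectic one for every $e$. The remaining factor $\gamma(\tau,s+\half,\psi)$ comes from the Godement-Jacquet functional equation.

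The map along which we compare the two groups is not new. Gan and Ichino \cite{GI} used it, for unitary groups, to compare intertwining operators under the theta correspondence. Atobe \cite{At} and Ishimoto \cite{Ish} adapted it to other dual pairs, the latter to ours. The case $e=0$ below is a special case of their computation. The transfer of Whittaker functionals by the Weil representation appears in \cite{F} and \cite{JS}; see also \cite{GaS}. What we add is that a single identity transfers both integrals, and that this determines the local coefficient. No theorem on the theta correspondence is used.

\subsection{Main results}

Let $\F$ be a local field of characteristic 0 and let $\psi$ be a non-trivial character of $\F$. The letters below are those of \cite{Sz10}.

\medskip\noindent{\large\bf Theorem A.} An irreducible admissible representation of $\mspn$ has, up to a scalar, at most one $\psi$-Whittaker functional. See Section \ref{uni}.

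\medskip\noindent{\large\bf Theorem B.} Let $\tau$ be an irreducible admissible generic representation of $\gln$, with central character $\chi_\tau$. Let $C_\psi(s,\tau)$ be the local coefficient attached to $\tau$ and the Siegel parabolic subgroup of $\mspn$. Then
$$C_\psi(s,\tau)=c(s)\,\frac{\gamma(\tau,sym^2,2s,\psi)}{\gamma(\tau,s+\half,\psi)},\qquad c(s)=\eta\,\chi_\tau(4)\,|2|^{2ns-\frac n2},$$
where $\eta$ is an eighth root of unity. If $\F$ is p-adic of odd residual characteristic, $\psi$ is normalized and $\tau$ is unramified, then $c(s)=1$. See Section \ref{comp}.

\medskip In \cite{Sz10}, $c(s)$ is an unspecified exponential function when $n>1$. For Theorem A we keep the plan of \cite{Sz07} and \cite{Sz10}, but replace its two long steps, the extension of Rao's cocycle to $GSp_{2n}(\F)$ and the case by case study of double cosets, by a paragraph each. We do not revisit Theorems C--G of \cite{Sz10}.

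\subsection{An outline of the paper}

Sections \ref{not} and \ref{groups} fix notation and recall the Godement-Jacquet integral and the Weil representation. Section \ref{uni} proves Theorem A and is not used afterwards. Section \ref{def} defines the two local coefficients, and Section \ref{comp} compares them.

\section{General notations}\label{not}

We give $\F$ the measure which is self-dual for $\psi$. The spaces $\F^n$ (row vectors), $M_n$, $\Sym$ and $\Alt$ (all, symmetric and alternating $n\times n$ matrices) carry the product measures in their independent entries. The letter $\Sch$ denotes Schwartz functions. For $\phi\in\Sch(M_n)$ put
$$\widehat\phi(\xi)=\int_{M_n}\phi(x)\psi(-\tr x\xi^t)\,dx.$$
For a matrix $x$ put $\langle x\rangle=1+\max|x_{ij}|$. For $a\in\gln$ put $\wt a=(a^t)^{-1}$ and $\|a\|=\langle a\rangle\langle a^{-1}\rangle$. By Cramer's rule,
\begin{equation}\label{cramer}
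\|a\|\ll\langle a\rangle^{n+1}|\det a|^{-1},\qquad \|a\|\ll\langle a^{-1}\rangle^{n+1}|\det a|.
\end{equation}
Over archimedean fields representations are of Casselman-Wallach type and functionals are continuous. A vector is called \emph{finite} if it is finite under the maximal compact subgroup at hand. By the \emph{unramified case} we mean the situation of the last assertion of Theorem B.

Let $(\tau,V)$ be an irreducible admissible representation of $\gln$, and let $\wt\tau(a)=\tau(\wt a)$, acting on the same space. For $\phi\in\Sch(M_n)$ put
$$Z(s,\phi,\tau)=\int_{\gln}\phi(a)\tau(a)|\det a|^{s+\frac{n-1}2}\,d^*a.$$
By \cite{GJ} and \cite{J}, the matrix coefficients of this operator between finite vectors converge for $Re(s)\gg0$, continue meromorphically, and satisfy
\begin{equation}\label{GJ}
Z(1-s,\phi,\wt\tau)=\gamma(\tau,s,\psi)\,Z(s,\widehat\phi,\tau).
\end{equation}

\section{The metaplectic and orthogonal groups}\label{groups}

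In this section we fix coordinates on the two groups and let both act on one Schwartz space.

\subsection{The metaplectic group}

Let $G=\mspn$ be $\spn\times\{\pm1\}$ with Rao's cocycle \cite{R}. For $a\in\gln$ and $b\in\Sym$ put
$$\m(a)=\Bigl(\begin{pmatrix}a&0\\0&\wt a\end{pmatrix},1\Bigr),\quad
\n(b)=\Bigl(\begin{pmatrix}1&b\\0&1\end{pmatrix},1\Bigr),\quad
w=\Bigl(\begin{pmatrix}0&1\\-1&0\end{pmatrix},1\Bigr).$$
Let $N=\n(\Sym)$. Let $U$ consist of the products $\m(u)\n(b)$ with $u$ upper triangular unipotent. Write $\psi(u)=\psi(\sum u_{i,i+1})$. The Whittaker character of $U$, again denoted $\psi$, is $\m(u)\n(b)\mapsto\psi(u)\psi(b_{nn})$.

Let $K$ be the inverse image of the standard maximal compact subgroup. All functions that we integrate over $G$ or $N\backslash G$ factor through $\spn$. For $g=\n(b)\m(a)k$ we use the measure $dg=|\det a|^{-n-1}db\,d^*a\,dk$.

Let $\gamma_\psi$ be the normalized Weil factor. The Weil representation $\omega_0$ attached to $\psi^{-1}$ is the genuine representation of $G$ on $\Sch(\F^n)$ given by
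\begin{equation}\label{weil0}
\begin{aligned}
\omega_0(\m(a))\phi(y)&=\gamma_\psi(\det a)|\det a|^{\half}\phi(ya),\\
\omega_0(\n(b))\phi(y)&=\psi(-yby^t)\phi(y),\\
\omega_0(w^{-1})\phi(y)&=\kappa\int_{\F^n}\phi(v)\psi(2vy^t)\,dv;
\end{aligned}
\end{equation}
see \cite{R} and \cite{Kud}. Here $\kappa=\eta^{-1}|2|^{n/2}$, where $\eta$ is a product of Weil indices of the characters $\psi(\pm x^2)$. So $\eta^8=1$, and $\kappa=1$ in the unramified case.

\subsection{The orthogonal group}

Let $H=\soo$ be the group of the form $q(x,y,z)=x^tz+y^2$, where $x,z$ are columns of length $n$ and $y\in\F$. For $a\in\gln$, $v\in\F^n$ and $c\in\Alt$ define elements of $H$ by
\begin{align*}
\m'(a)(x,y,z)&=(ax,\ y,\ \wt az),\\
\n'(v,c)(x,y,z)&=\bigl(x-2v^ty+(c-v^tv)z,\ y+vz,\ z\bigr),\\
w'(x,y,z)&=(z,\ (-1)^ny,\ x).
\end{align*}
The elements $\m'(a)\n'(v,c)$ form the Siegel parabolic subgroup. One has
$$\n'(v,c)^{-1}=\n'(-v,-c),\qquad \m'(a)\n'(v,c)\m'(a)^{-1}=\n'(va^t,aca^t).$$
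Let $K'$ be the standard maximal compact subgroup of $H$.

\subsection{The joint action}

Write a $(2n+1)\times n$ matrix as $Y=(x,y,z)$, now with $x,z\in M_n$ and $y\in\F^n$. The group $H$ acts on the Schwartz functions of $Y$ by $\omega(h)\Phi(Y)=\Phi(h^{-1}Y)$. For an $n\times2n$ matrix $r=(z,\xi)$ define $\Phi^\sharp(r)\in\Sch(\F^n)$ by
$$\Phi^\sharp(z,\xi)(y)=\int_{M_n}\Phi(x,y,z)\psi(-\tr x\xi^t)\,dx,$$
and let $G$ act by
\begin{equation}\label{mixed}
(\omega(g)\Phi)^\sharp(r)=\omega_0(g)\bigl(\Phi^\sharp(rg)\bigr).
\end{equation}
Undoing the Fourier transform gives
\begin{equation}\label{schro}
\begin{aligned}
\omega(\m(a))\Phi(Y)&=\gamma_\psi(\det a)|\det a|^{n+\half}\Phi(Ya),\\
\omega(\n(b))\Phi(Y)&=\psi(-\tr xbz^t-yby^t)\Phi(Y),\\
\omega(w^{-1})\Phi(Y)&=\kappa\int\Phi(Y_1)\psi\bigl(\tr(x_1z^t+xz_1^t)+2y_1y^t\bigr)\,dY_1.
\end{aligned}
\end{equation}
The two phases depend only on inner products of columns with respect to $q$. Hence the actions of $G$ and $H$ commute.

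\section{Uniqueness of Whittaker functionals}\label{uni}

In this section we prove Theorem A, for any non-degenerate character of $U$. As in \cite{Sz10}, the character is extended genuinely to the inverse image of $U$, so only genuine representations $\pi$ are concerned.

Suppose first that $\F$ is archimedean. By Casselman's subrepresentation theorem, $\pi$ is a quotient of a principal series representation. The inverse image of the diagonal torus $T$ is commutative, so the inducing representation is a character. The Whittaker functionals of such a principal series form a line (\cite{Wal}, Theorem 15.4.1), and those of $\pi$ embed in it. For the rest of this section $\F$ is p-adic.

\subsection{An anti-involution}

Let $\epsilon=diag(1,-1,1,\ldots)\in\gln$ and $d=diag(\epsilon,-\epsilon)$. Then $d$ is an involution with similitude factor $-1$, and every simple root takes the value $-1$ on it. Conjugation by $d$ lifts to an automorphism of $G$ (\cite{MVW}, page 36). The lift is unique because $\spn$ is perfect. Hence $\sigma(g)=dg^{-1}d$ lifts to an anti-involution $\sigma$ of $G$. It preserves $U$, since the splitting over a unipotent group is unique, and it preserves the character $\psi$.

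\begin{lem}\label{lift}
If $\sigma$ fixes $g\in\spn$, then it fixes both preimages of $g$ in $G$.
\end{lem}

\begin{proof}
The hypothesis says that $(dg)^2=1$. The two eigenspaces of an involution with similitude factor $-1$ are isotropic and complementary, so they are transversal Lagrangians. Since $\spn$ is transitive on such pairs, $dg=h^{-1}dh$ for some $h\in\spn$. Thus $g=\sigma(h)h$. If $\bar h$ lies above $h$, then the preimages of $g$ are $\pm\sigma(\bar h)\bar h$, and $\sigma$ fixes them.
\end{proof}

\begin{lem}\label{relevant}
Let $g\in\spn$ normalize $T$, and suppose that $\psi(gug^{-1})=\psi(u)$ for all $u\in U\cap g^{-1}Ug$. Then $\sigma(g)=g$.
\end{lem}

\begin{proof}
We follow Steinberg's treatment of Gelfand-Graev representations \cite{St}. Choose a pinning with $\psi(x_\alpha(c))=\psi(c)$ for all simple $\alpha$. Write $g=n_\nu t$, where $t\in T$ and $n_\nu$ is the Tits representative of the Weyl element $\nu$. Let $S$ be the set of simple $\alpha$ with $\nu\alpha>0$. For $\alpha\in S$ the hypothesis forces $\nu\alpha$ to be simple. Then $n_\nu x_\alpha(c)n_\nu^{-1}=x_{\nu\alpha}(c)$ by \cite{Spr}, 9.3.5, so it also forces $\alpha(t)=1$.

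Let $w_S$ be the longest element of the Weyl group of $S$. Then $\nu w_S$ makes every simple root negative. This is clear on $S$. For $\alpha\notin S$, the negative root $\nu\alpha$ involves a simple root outside $\nu S$, and $\nu w_S\alpha-\nu\alpha$ does not. Hence $\nu=-w_S$. So $\nu^2=1$, and $\nu(t)=t^{-1}$ because $w_S$ fixes $t$.

Now $\sigma$ fixes $x_{\pm\alpha}(c)$ for simple $\alpha$ and reverses products. Therefore $\sigma(n_\nu)=n_{\nu^{-1}}=n_\nu$, and $\sigma(g)=t^{-1}n_\nu=n_\nu t=g$.
\end{proof}

\subsection{Proof of Theorem A}

We use the following case of Theorem 6.10 of \cite{BZ}. Consider distributions on $G$ that transform by $\psi$ under $U$ on both sides. Suppose that the action of $U\times U$ is constructive, and that every orbit carrying a non-zero such distribution is $\sigma$-stable, the distribution being $\sigma$-invariant. Then all such distributions on $G$ are $\sigma$-invariant.

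The action is constructive by the Bruhat decomposition. An orbit carries such a distribution only if it contains an element lying above some $g$ as in Lemma \ref{relevant}. By the two lemmas, $\sigma$ fixes this element. The distribution is then a multiple of the integral against $\psi(u_1u_2)$ and the invariant measure of the orbit, and $\sigma$ preserves both. So the theorem applies.

Next comes the argument of Gelfand and Kazhdan \cite{GK}. Let $\ell\neq0$ be a $\psi$-Whittaker functional on $\pi$ and let $\ell'\ne0$ be a $\psi^{-1}$-Whittaker functional on its contragredient. For $\phi\in\Sch(G)$ the vector $\pi(\phi)\ell'$ lies in $\pi$, and $D(\phi)=\ell(\pi(\phi)\ell')$ is a distribution of the above kind. By irreducibility, the left and right kernels of the form $D(\phi_1*\phi_2)$ are
$$\{\phi\mid\ell\circ\pi(\phi)=0\}\qquad\text{and}\qquad\{\phi\mid\pi(\phi)\ell'=0\}.$$
Since $D$ is $\sigma$-invariant, $\sigma$ interchanges them. Thus $\ell$ determines the kernel of the surjection $\phi\mapsto\pi(\phi)\ell'$. By Schur's lemma it determines $\ell'$ up to a scalar. If $\pi$ is supercuspidal it is unitary, and complex conjugation identifies the two spaces of functionals. This proves the theorem for supercuspidal $\pi$.

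We finish as in \cite{Sz10}. A general $\pi$ is a subquotient of a representation induced from $\gamma_\psi^{-1}\tau_1\otimes\cdots\otimes\gamma_\psi^{-1}\tau_r\otimes\pi_0$. Here the $\tau_i$ and $\pi_0$ are irreducible supercuspidal representations of general linear groups and of a metaplectic group. By Rodier's heredity theorem (\cite{Rod}, and \cite{Ban} for covers), the Whittaker dimension of the induced representation is the product of those of the factors. Each of these is at most 1, by \cite{GK} and by the previous paragraph. The twisted Jacquet functor is exact, so the same bound holds for $\pi$. \qed

\section{Definition of the two local coefficients}\label{def}

From now on $\F$ is arbitrary and $(\tau,V)$ is generic. Let $I(\tau,s)$ and $I'(\tau,s)$ be the spaces of smooth $V$-valued functions on $G$ and on $H$, genuine in the first case, such that
\begin{align*}
f(\n(b)\m(a)g)&=\gamma_\psi^{-1}(\det a)|\det a|^{s+\frac{n+1}2}\tau(a)f(g),\\
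f(\n'(v,c)\m'(a)h)&=|\det a|^{s+\frac n2}\tau(a)f(h),
\end{align*}
respectively. A \emph{flat section} is a family of finite vectors whose restriction to $K$ (or $K'$) is independent of $s$. A \emph{section} is a finite combination of flat sections with meromorphic coefficients. For $e\in\F^n$ put
\begin{align*}
J_ef(g)&=\int_{\Sym}f(w\,\n(b)g)\,\psi(-ebe^t)\,db,\\
J'_ef(h)&=\int_{\F^n\times\Alt}f(w'\n'(v,c)h)\,\psi(-2ve^t)\,dv\,dc.
\end{align*}

Let $e_n=(0,\ldots,0,1)$. Fix a functional $\lambda\neq0$ on $V$ with $\lambda\circ\tau(\wt u)=\psi(u)\lambda$ for upper triangular unipotent $u$. For $\wt\tau$ the same role is played by $\lambda\circ\tau(\varpi)$, where $\varpi$ is the antidiagonal matrix with entries $1,-1,1,\ldots$.

Vector-valued integrals are understood after applying a functional $\mu$ on $V$ which is either finite or equal to $\lambda$. For such $\mu$ and a flat section $f$ there is an $r$ with
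\begin{equation}\label{growth}
|\mu(\tau(a)f(k))|\ll\|a\|^r\qquad(a\in\gln,\ k\in K).
\end{equation}

The following standard facts underlie the definition of a local coefficient. See \cite{Rod}, \cite{CS}, \cite{Sha81}, \cite{Ban} and Chapters 10 and 15 of \cite{Wal}. We state them for $G$; the same hold for $H$, with primes.

\smallskip\noindent 1. The integral $A=J_0$ converges for $Re(s)\gg0$. It continues to an intertwining operator taking sections of $I(\tau,s)$ to sections of $I(\wt\tau,-s)$.

\smallskip\noindent 2. The integral $\Lambda(s,\tau)f=\lambda(J_{e_n}f(1))$ converges absolutely for $Re(s)\gg0$ and is entire on flat sections. For every $s$ it is non-zero and spans the Whittaker functionals on $I(\tau,s)$. Over archimedean fields it is continuous, locally uniformly in $s$.

\smallskip The local coefficients are defined by
\begin{equation}\label{lc}
\begin{aligned}
\Lambda(s,\tau)&=C_\psi(s,\tau)\,\Lambda(-s,\wt\tau)\circ A,\\
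\Lambda'(s,\tau)&=C'_\psi(s,\tau)\,\Lambda'(-s,\wt\tau)\circ A'.
\end{aligned}
\end{equation}

Shahidi defines $\gamma(\tau,sym^2,2s,\psi)$ as the local coefficient of $H$ for the character $\psi(v_n)$, that is, with $e_n$ replaced by $e_n/2$; see \cite{Sha90}, and \cite{Sha85} for its agreement with the Artin factor over archimedean fields. A change of variables gives, for $f\in I'(\tau,s)$,
$$J'_{e_n/2}f\bigl(\m'(2I_n)\bigr)=\chi_\tau(2)^{-1}|2|^{-ns+\frac{n^2}2}J'_{e_n}f(1).$$
Using this for $(\tau,s)$ and for $(\wt\tau,-s)$ we obtain
\begin{equation}\label{sym}
C'_\psi(s,\tau)=\chi_\tau(4)|2|^{2ns}\,\gamma(\tau,sym^2,2s,\psi).
\end{equation}

\noindent{\bf Remark}: Other signs in the Weyl representatives, such as those of \cite{Sz10}, change the coefficients by a fourth root of unity. Other Haar measures change them by a positive constant. With the choices of \cite{Sz10} both factors are 1 in the unramified case, so the assertion proved there is unaffected.

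\section{Computation of $C_\psi(s,\tau)$}\label{comp}

In this section we prove Theorem B. We construct a map $\theta_s$ from $I(\tau,s)$ to $I'(\tau,s)$ and show in Lemma \ref{unfold} that it carries $J_e$ to $J'_e$ for every $e$. We then take $e=0$ and $e=e_n$.

\subsection{A map between the induced representations}

Let $\Phi$ be $K\times K'$-finite and let $f$ be a section of $I(\tau,s)$. Put
$$\theta_s(\Phi,f)(h)=\int_{N\backslash G}\bigl(\omega(g)\omega(h)\Phi\bigr)(1,0,0)\,f(g)\,dg.$$
The integrand is $N$-invariant by \eqref{schro}. Writing $g=\m(a)k$ gives
\begin{equation}\label{thetaZ}
\theta_s(\Phi,f)(h)=\int_KZ(s+\tfrac12,\phi_{k,h},\tau)f(k)\,dk,
\end{equation}
where $\phi_{k,h}(x)=(\omega(k)\omega(h)\Phi)(x,0,0)$. So the integral converges for $Re(s)\gg0$. Replacing $h$ by $\n'(v,c)\m'(a)h$ replaces $\phi_{k,h}(x)$ by $\phi_{k,h}(a^{-1}x)$. Hence $\theta_s(\Phi,f)\in I'(\tau,s)$.

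The restriction of $\theta_s(\Phi,f)$ to $K'$ involves only the $K'$-types of $\Phi$. By admissibility it lies in a finite-dimensional space independent of $s$. Its coordinates there are finite sums of Godement-Jacquet integrals, by \eqref{thetaZ}. Therefore $\theta_s(\Phi,f)$ continues to a section of $I'(\tau,s)$.

\subsection{The basic identity}

For $e\in\F^n$ put $\ell_e(\Phi)=\Phi^\sharp(0,1)(e)$. By \eqref{weil0} and \eqref{mixed},
\begin{equation}\label{ell}
\ell_e\bigl(\omega(\n(b)\m(a))\Phi\bigr)=\psi(-ebe^t)\,\gamma_\psi(\det a)|\det a|^{\half}\,\Phi^\sharp(0,\wt a)(ea).
\end{equation}
For a genuine function $W$ on $G$ with $W(\n(b)g)=\psi(ebe^t)W(g)$ we may thus consider
$$B_e(\Phi,W)=\int_{N\backslash G}\ell_e(\omega(g)\Phi)\,W(g)\,dg.$$

\begin{lem}\label{fourier}
For every Schwartz function $\Phi$ and every $e\in\F^n$,
$$\int_{\F^n\times\Alt}\Phi\bigl(\n'(v,c)^{-1}(0,0,1)\bigr)\psi(-2ve^t)\,dv\,dc
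=\kappa^{-1}\int_{\Sym}\ell_e\bigl(\omega(w^{-1}\n(b))\Phi\bigr)\,db.$$
\end{lem}

\begin{proof}
After the change $(v,c)\mapsto(-v,-c)$ the left side is
$$\iint\Phi(c-v^tv,v,1)\,\psi(2ve^t)\,dc\,dv.$$
The annihilator of $\Alt$ in $M_n$ is $\Sym$, and our measures are dual. So Fourier inversion reads $\int_{\Alt}\phi(c+x)\,dc=\int_{\Sym}\widehat\phi(b)\psi(\tr xb)\,db$. Taking $x=-v^tv$, the left side becomes
$$\iint\Phi^\sharp(1,b)(v)\,\psi(-vbv^t)\,\psi(2ve^t)\,dv\,db
=\iint(\omega(\n(b))\Phi)^\sharp(1,0)(v)\,\psi(2ve^t)\,dv\,db.$$
Since $(0,1)w^{-1}=(1,0)$, the integral over $v$ is $\kappa^{-1}\ell_e(\omega(w^{-1}\n(b))\Phi)$ by \eqref{weil0} and \eqref{mixed}.
\end{proof}

\begin{lem}\label{unfold}
Let $f$ be a flat section and let $\mu$ be as in \eqref{growth}. For $Re(s)\gg0$ and every $e\in\F^n$,
$$\mu\bigl(J'_e\theta_s(\Phi,f)(1)\bigr)=\kappa^{-1}B_e(\Phi,\mu\circ J_ef).$$
\end{lem}

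\begin{proof}
We have $w'^{-1}(1,0,0)=(0,0,1)$. Interchange the two integrations on the left side and apply Lemma \ref{fourier} to $\omega(g)\Phi$. The integrals over $N$ and $N\backslash G$ combine, and we get
$$\kappa^{-1}\int_G\ell_e(\omega(w^{-1}g)\Phi)\,\mu(f(g))\,dg
=\kappa^{-1}\int_G\ell_e(\omega(g)\Phi)\,\mu(f(wg))\,dg.$$
Integrating first over $N$ and using \eqref{ell}, we obtain the right side.

It remains to check that the original double integral and the integral over $G$ converge absolutely. Put $\Phi_k=\omega(k)\Phi$ and $\rho=Re(s)$. In Iwasawa coordinates, by \eqref{growth}, they are majorized by the integrals over $k\in K$ of
\begin{align*}
&\iiint\bigl|\Phi_k\bigl((c-v^tv)a,\,va,\,a\bigr)\bigr|\,\|a\|^r|\det a|^{\rho+\frac n2}\,dv\,dc\,d^*a,\\
&\iiint\bigl|\Phi_k^\sharp(a,\,b\wt a)(va)\bigr|\,\|a\|^r|\det a|^{\rho-\frac n2}\,dv\,db\,d^*a.
\end{align*}
The $\Phi_k$ form a bounded family of Schwartz functions. Multiplication by $a$ or $\wt a$ changes $\langle\cdot\rangle$ by a factor $O(\|a\|)$ at most, and $c$ is the alternating part of $c-v^tv$. So for every $j$ both inner double integrals of $|\Phi_k|$ and $|\Phi_k^\sharp|$ are $O(\|a\|^{r'}\langle a\rangle^{-j})$, with $r'$ independent of $j$. By the first inequality of \eqref{cramer}, the remaining integrals over $a$ converge for large $\rho$.
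\end{proof}

\subsection{The case $e=0$}

\begin{cor}\label{inter}
For every flat section $f$,
$$\theta_{-s}(\Phi,Af)=\kappa\,\gamma(\tau,s+\tfrac12,\psi)\,A'\theta_s(\Phi,f).$$
\end{cor}

\begin{proof}
Both sides are sections of $I'(\wt\tau,-s)$. Replacing $\Phi$ by $\omega(h)\Phi$ with $h\in K'$, it suffices to compare their values at 1. Note that $\Phi_k^\sharp(0,\xi)(0)=\widehat{\phi_{k,1}}(\xi)$. By Lemma \ref{unfold}, formula \eqref{ell} and the change $a\mapsto\wt a$, for $Re(s)\gg0$ we have
$$\kappa\,A'\theta_s(\Phi,f)(1)=B_0(\Phi,Af)=\int_KZ(s+\tfrac12,\widehat{\phi_{k,1}},\tau)\,Af(k)\,dk.$$
On the other hand, by \eqref{thetaZ},
$$\theta_{-s}(\Phi,Af)(1)=\int_KZ(\tfrac12-s,\phi_{k,1},\wt\tau)\,Af(k)\,dk.$$
Now apply \eqref{GJ} at $s+\half$.
\end{proof}

\subsection{The case $e=e_n$}

For $f\in I(\tau,s)$ let $W_f(g)$ be the value of $\Lambda(s,\tau)$ on the right translate of $f$ by $g$. Write $B=B_{e_n}$.

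\begin{lem}\label{entire}
For a flat section $f$, the integral $B(\Phi,W_f)$ converges absolutely for all $s$ and is entire. It is not identically zero for some choice of $f$ and of a $K\times K'$-finite $\Phi$.
\end{lem}

\begin{proof}
Let $g=\m(a)k$, and write $a=utk_0$ by the Iwasawa decomposition of $\gln$. We regard $t$ as an element of $T$. The character $(\det t)^2$ is a product of positive powers of the simple roots $\alpha$ of $\spn$.

If $\F$ is p-adic, $W_f$ is right invariant under an open subgroup independent of $s$. Hence $W_f(g)=0$ unless all $|\alpha(t)|$ are bounded, and so unless $|\det a|$ is bounded. By \eqref{ell}, $\ell_{e_n}(\omega(g)\Phi)=0$ unless $\langle a^{-1}\rangle$ is bounded. By the second inequality of \eqref{cramer}, the integrand is supported in a compact set independent of $s$.

If $\F$ is archimedean, the continuity of $\Lambda(s,\tau)$ bounds all right derivatives of $W_f$ by multiples of one power $\|a\|^{r}$, locally uniformly in $s$. At $\m(t)k$, differentiation along the $k^{-1}$-conjugate of the root group of $\alpha$ multiplies $W_f$ by a non-zero linear function of $\alpha(t)$. Therefore
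$$|W_f(g)|\ll_j\|a\|^r(1+|\det a|)^{-j}\qquad\text{for every }j.$$
By \eqref{ell}, $|\ell_{e_n}(\omega(g)\Phi)|\ll_j|\det a|^{\half}\langle a^{-1}\rangle^{-j}$. By \eqref{cramer} again, the integrand decays faster than any power of $\|a\|$. This proves the first assertion, and shows that $B(\Phi,W_f)$ is continuous in $\Phi$.

Now fix $s$ and choose a finite $f$ with $W_f(1)\ne0$. Take $\Phi^\sharp=\phi_1\otimes\phi_2$, with $\phi_2(e_n)=1$. The integrand is $\phi_1((0,1)g)$ times the continuous function $(\omega_0(g)\phi_2)(e_n)W_f(g)$, which does not vanish at $g=1$. The stabilizer of $(0,1)$ in $\spn$ is $N$, so $g\mapsto(0,1)g$ is a homeomorphism of $N\backslash\spn$ onto its image. Hence a non-negative $\phi_1$ concentrated near $(0,1)$ gives $B(\Phi,W_f)\neq0$. Finite $\Phi$ are dense, so one of them also gives a non-zero value.
\end{proof}

\begin{cor}\label{whit}
For every section $f$ we have the equality of meromorphic functions
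$$\Lambda'(s,\tau)\,\theta_s(\Phi,f)=\kappa^{-1}B(\Phi,W_f).$$
\end{cor}

\begin{proof}
By linearity we may take $f$ flat. For $Re(s)\gg0$ this is Lemma \ref{unfold} with $e=e_n$ and $\mu=\lambda$. The left side is meromorphic because $\theta_s(\Phi,f)$ is a section. The right side is entire by Lemma \ref{entire}.
\end{proof}

\subsection{Proof of Theorem B}

Choose $\Phi$ and $f$ as in Lemma \ref{entire}, and write $C$, $C'$ and $\gamma$ for $C_\psi(s,\tau)$, $C'_\psi(s,\tau)$ and $\gamma(\tau,s+\half,\psi)$. By \eqref{lc}, $W_f=C\,W_{Af}$. We apply in turn Corollary \ref{whit} to $f$, the same corollary to the section $Af$ of $I(\wt\tau,-s)$, Corollary \ref{inter}, and \eqref{lc}:
\begin{align*}
\Lambda'(s,\tau)\theta_s(\Phi,f)&=\kappa^{-1}C\,B(\Phi,W_{Af})\\
&=C\,\Lambda'(-s,\wt\tau)\,\theta_{-s}(\Phi,Af)\\
&=\kappa\gamma\,C\,\Lambda'(-s,\wt\tau)\,A'\theta_s(\Phi,f)\\
&=\kappa\gamma\,C\,C'^{-1}\,\Lambda'(s,\tau)\theta_s(\Phi,f).
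\end{align*}
The left side is not identically zero. Hence $C=\kappa^{-1}C'/\gamma$. Substituting \eqref{sym} and $\kappa^{-1}=\eta|2|^{-n/2}$ gives the formula of Theorem B. In the unramified case $\eta$, $|2|$ and $\chi_\tau(4)$ all equal 1, so $c(s)=1$. \qed

\medskip\noindent{\bf Remark}: For $n=1$ and $\tau=\chi$, put $\psi_2(x)=\psi(2x)$. Theorem B then reads
$$C_\psi(s,\chi)=\eta\,\frac{\gamma(\chi^2,2s,\psi_2)}{\gamma(\chi,s+\half,\psi)}.$$
This is the shape of the p-adic rank one formula in \cite{GoS}. Here it is a consequence of the theorem rather than an ingredient of its proof.

\begin{thebibliography}{MVW99}

\bibitem[At]{At} Atobe H., {\it The local theta correspondence and the local Gan-Gross-Prasad conjecture for the symplectic-metaplectic case.} Math. Ann. 371 (2018), pp. 225-295.

\bibitem[Ban]{Ban} Banks W.D., {\it Heredity of Whittaker models on the metaplectic group.} Pacific J. Math. 185 (1998), pp. 89-96.

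\bibitem[BZ]{BZ} Bernstein I.N., Zelevinsky A.V., {\it Representations of the group $GL(n,F)$ where $F$ is a non-archimedean local field.} Russian Math. Surveys 31 (1976), pp. 1-68.

\bibitem[BFH]{BFH} Bump D., Friedberg S., Hoffstein J., {\it p-adic Whittaker functions on the metaplectic group.} Duke Math. J. 63 (1991), pp. 379-397.

\bibitem[CS]{CS} Casselman W., Shalika J., {\it The unramified principal series of p-adic groups II.} Compositio Math. 41 (1980), pp. 207-231.

\bibitem[F]{F} Furusawa M., {\it On the theta lift from $SO_{2n+1}$ to $\widetilde{Sp}_n$.} J. Reine Angew. Math. 466 (1995), pp. 87-110.

\bibitem[GI]{GI} Gan W.T., Ichino A., {\it The Gross-Prasad conjecture and local theta correspondence.} Invent. Math. 206 (2016), pp. 705-799. arXiv:1409.6824.

\bibitem[GaS]{GaS} Gan W.T., Savin G., {\it Representations of metaplectic groups I: epsilon dichotomy and local Langlands correspondence.} Compositio Math. 148 (2012), pp. 1655-1694.

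\bibitem[GK]{GK} Gelfand I.M., Kazhdan D.A., {\it Representations of the group $GL(n,K)$ where $K$ is a local field.} In {\it Lie groups and their representations} (Budapest, 1971), pp. 95-118.

\bibitem[GJ]{GJ} Godement R., Jacquet H., {\it Zeta functions of simple algebras.} Lecture Notes in Math. 260, Springer (1972).

\bibitem[GoS]{GoS} Goldberg D., Szpruch D., {\it Plancherel measures for coverings of p-adic $SL_2(F)$.} arXiv:1411.6134.

\bibitem[Ish]{Ish} Ishimoto H., {\it Local intertwining relation for metaplectic groups.} Compositio Math. 156 (2020). arXiv:1903.11285.

\bibitem[J]{J} Jacquet H., {\it Principal $L$-functions of the linear group.} Proc. Sympos. Pure Math. 33, Part 2 (1979), pp. 63-86.

\bibitem[JS]{JS} Jiang D., Soudry D., {\it The local converse theorem for $SO(2n+1)$ and applications.} Ann. of Math. 157 (2003), pp. 743-806.

\bibitem[Kud]{Kud} Kudla S.S., {\it Splitting metaplectic covers of dual reductive pairs.} Israel J. Math. 87 (1994), pp. 361-401.

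\bibitem[MVW]{MVW} Moeglin C., Vign\'eras M.-F., Waldspurger J.-L., {\it Correspondances de Howe sur un corps p-adique.} Lecture Notes in Math. 1291, Springer (1987).

\bibitem[R]{R} Ranga Rao R., {\it On some explicit formulas in the theory of Weil representation.} Pacific J. Math. 157 (1993), pp. 335-371.

\bibitem[Rod]{Rod} Rodier F., {\it Whittaker models for admissible representations of reductive p-adic split groups.} Proc. Sympos. Pure Math. 26 (1973), pp. 425-430.

\bibitem[Sha81]{Sha81} Shahidi F., {\it On certain $L$-functions.} Amer. J. Math. 103 (1981), pp. 297-355.

\bibitem[Sha85]{Sha85} Shahidi F., {\it Local coefficients as Artin factors for real groups.} Duke Math. J. 52 (1985), pp. 973-1007.

\bibitem[Sha90]{Sha90} Shahidi F., {\it A proof of Langlands' conjecture on Plancherel measures; complementary series for p-adic groups.} Ann. of Math. 132 (1990), pp. 273-330.

\bibitem[Spr]{Spr} Springer T.A., {\it Linear algebraic groups.} Second edition, Birkh\"auser (1998).

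\bibitem[St]{St} Steinberg R., {\it Lectures on Chevalley groups.} Yale University (1968).

\bibitem[Sz07]{Sz07} Szpruch D., {\it Uniqueness of Whittaker model for the metaplectic group.} Pacific J. Math. 232 (2007), pp. 453-469.

\bibitem[Sz09]{Sz09} Szpruch D., {\it Computation of the local coefficients for principal series representations of the metaplectic double cover of $SL_2(\F)$.} J. Number Theory 129 (2009), pp. 2180-2213.

\bibitem[Sz10]{Sz10} Szpruch D., {\it The Langlands-Shahidi method for the metaplectic group and applications.} Thesis, Tel Aviv University. arXiv:1004.3516.

\bibitem[Sz22]{Sz22} Szpruch D., {\it Tate $\gamma$-factor, Weil index, and the metaplectic $\widetilde\gamma$-factor.} Ramanujan J. 57 (2022), pp. 697-706.

\bibitem[Wal]{Wal} Wallach N.R., {\it Real reductive groups II.} Academic Press (1992).

\end{thebibliography}
\end{document}
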